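\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\MAD}{\textsf{MAD}}
\newcommand{\AD}{\textsf{AD}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\rest}{{\upharpoonright}}
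\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Every tall ideal contains a $+$-Ramsey \MAD{} family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ramsey's theorem produces infinite homogeneous sets, and one often wants them to lie outside a given ideal. Mathias \cite{Ma} showed that this can be arranged for the ideal $\I(\A)$ generated by a maximal almost disjoint (\MAD) family $\A$. Hru\v{s}\'ak \cite{Hr} isolated a stronger property, which not all \MAD{} families have. The family $\A$ is \emph{$+$-Ramsey} if, whenever all successor sets of a tree $T\subseteq\omega^{<\omega}$ lie outside $\I(\A)$, so does the range of some branch of $T$. He asked whether \ZFC{} proves that such families exist. Guzm\'an showed that it does, in his thesis \cite{G1} and in \cite{G2}.

Guzm\'an's proof has two cases. When $\fs\le\fa$ he builds the family by the method of Shelah \cite{Sh}. That family is completely separable, and the construction could be run inside any tall ideal. When $\fa<\fs$ he takes any \MAD{} family of size $\fa$ and uses its indestructibility by Miller forcing. The second case gives a family smaller than the continuum, and gives no way to place it in a prescribed ideal. The statement in our title is proved in \cite{G1} under \textsf{CH}. The later strengthenings known to us also need extra hypotheses. For instance, Pelayo-G\'omez \cite{PG} recently obtained a tight, hence $+$-Ramsey, \MAD{} family from $\fd=\omega_1$.

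We give one construction that works in every model of \ZFC{} and inside every tall ideal. It also gives a stronger conclusion: in place of one positive branch, we obtain a Miller subtree all of whose branches are positive. This comes from a dichotomy for arbitrary Borel families of infinite sets, and we call the families satisfying it \emph{superperfectly $+$-Ramsey}. The dichotomy is introduced in Section 3 and the construction occupies Section 4. Labelling sets by nodes of a splitting tree is Shelah's idea. Applying it to Miller trees, while avoiding fewer than $\fd$ compact sets, is Guzm\'an's. The new step is to reserve a superperfect family of sets that no later member is allowed to absorb. This removes the need to keep the partial families nowhere maximal, which is where $\fs\le\fa$ was used.

Ideally the family would always be completely separable too. This would solve the problem of Erd\H{o}s and Shelah \cite{ES}, and we do not prove it in \ZFC. Completely separable \MAD{} families are known to exist if $\fs\le\fa$ \cite{Sh,MRS}, and if $\fa<\fs$ and a \textsf{PCF} hypothesis holds \cite{Sh}. Section 5 shows that the Ramsey requirement adds nothing to the difficulty, and gives a sufficient condition that involves no \textsf{PCF} theory. Section 6 contains examples, and Section 7 the questions that remain.

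Our results, all in \ZFC, are these:
\begin{enumerate}
\item Every tall ideal contains a superperfectly $+$-Ramsey \MAD{} family of size $\fc$. Moreover, every almost disjoint subfamily of the ideal of size less than $\fd$ extends to a superperfectly $+$-Ramsey \MAD{} family inside the ideal (Theorem \ref{main}).
\item The bound $\fd$ is optimal (Theorem \ref{sharp}).
\item If every tall ideal contains a completely separable \MAD{} family, then every tall ideal contains one that is also superperfectly $+$-Ramsey (Theorem \ref{transfer}).
\item Every tall ideal contains such a family if there is an unbounded $\le^*$-increasing sequence of increasing functions of regular length greater than $\fb$ (Theorem \ref{chain}).
\end{enumerate}

\section{Preliminaries}

\subsection{Ideals and \MAD{} families}

Ideals are proper and contain the finite sets. We say that $X$ \emph{hits} $Y$ if $X\cap Y$ is infinite. An ideal is \emph{tall} if every infinite set hits one of its members. An \AD{} family is a family, possibly finite or empty, of infinite subsets of $\omega$ no two of which hit each other. A \MAD{} family is an infinite maximal one.

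Given an \AD{} family $\A$, we write $\I(\A)$ for the ideal generated by $\A$ and the finite sets. The sets outside it are \emph{positive}, and $\I(\A)^+$ is their collection. We let $\A(X)$ be the set of members of $\A$ that $X$ hits, and $\A^\perp$ the set of infinite $X$ with $\A(X)=\emptyset$. If $\A(X)$ is infinite then $X$ is positive. We say that $\A$ \emph{covers} $X$ if no subset of $X$ is in $\A^\perp$. If $\A$ covers a positive set $X$, then the traces of $\A(X)$ form a \MAD{} family on $X$, so $|\A(X)|\ge\fa$. A \MAD{} family is \emph{completely separable} if each positive set contains one of its members.

\begin{proposition}[see \cite{Ma,G1}]\label{pos}
Let $\A$ be an \AD{} family.
\begin{enumerate}
\item Every decreasing sequence of positive sets has a positive pseudointersection.
\item If $\A$ is \MAD, every positive set has $\fc$ pairwise almost disjoint positive subsets.
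\end{enumerate}
\end{proposition}

\subsection{Cardinal invariants}

We follow \cite{Bl} for $\fa,\fb,\fd,\fh$ and $\fs$. Recall that $\fb\le\fa$, that $\fb,\fs\le\fd$, that $\fb$ and $\fh$ are regular and uncountable, and that $\fs$ has uncountable cofinality.

Put $S^1=S$ and $S^0=\omega\setminus S$. The set $S$ \emph{splits} $X$ if $X$ hits both $S^0$ and $S^1$. A family is \emph{$\omega$-splitting} if, for any infinite sets $X_n$ ($n\in\omega$), one of its members splits them all. It is \emph{$(\omega,\omega)$-splitting} if, for any such sets, it has a member $S$ such that each of $S^0,S^1$ hits $X_n$ for infinitely many $n$. The first property implies the second, and the second implies that the family is splitting.

\begin{proposition}[\cite{KW,MRS}]\label{split}
There is an $\omega$-splitting family of size $\max\{\fb,\fs\}$, and an $(\omega,\omega)$-splitting family of size $\fs$.
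\end{proposition}

\subsection{Superperfect sets}

A \emph{Miller tree} is a nonempty subtree of $\omega^{<\omega}$ in which every node has an extension with infinitely many immediate successors. The set of its branches is called \emph{superperfect}. Equivalently, a superperfect set is a closed subset of $\omega^\omega$ homeomorphic to $\omega^\omega$. A subset of $\omega^\omega$ is \emph{small} if it is covered by countably many compact sets. Compact sets are nowhere dense in a superperfect set $P$, so no comeager subset of $P$ is small.

\begin{lemma}\label{sp}
Let $P$ be superperfect.
\begin{enumerate}
\item (Kechris, Saint Raymond; see \cite[\S21.F]{Ke}) A Borel set that is not small contains a superperfect set.
\item Given fewer than $\fd$ small sets, some superperfect subset of $P$ misses them all.
\item $P$ can be partitioned into $\fc$ superperfect sets.
\end{enumerate}
\end{lemma}

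\begin{proof}
Identify $P$ with $\omega^\omega$ by a homeomorphism. In 2 we must avoid fewer than $\fd$ compact subsets of $P$, each pointwise bounded by a function. Take $g$ pointwise below none of these bounds, and use $\{r\mid r\ge g\}$. For 3, note that $\omega^\omega$ is homeomorphic to its square.
\end{proof}

A \emph{fan} in $P$ is a sequence $\langle P_n\mid n\in\omega\rangle$ of superperfect subsets of $P$ for which there are $u\in\omega^{<\omega}$ and distinct integers $k_n$ such that all elements of $P_n$ extend $u\cat k_n$. Every superperfect set has a fan. A fan remains one if we shrink its terms to superperfect subsets or pass to a subsequence.

A \emph{fusion scheme} is a family $\langle P_t\mid t\in\omega^{<\omega}\rangle$ of superperfect sets in which $\langle P_{t\cat n}\mid n\in\omega\rangle$ is always a fan in $P_t$. For $x\in\omega^\omega$ the set $\bigcap_kP_{x\rest k}$ has a single point $r_x$. The points $r_x$ are distinct, and they are exactly the branches of the Miller tree generated by the nodes $u$ of the fans. We call this superperfect set the \emph{fusion} of the scheme.

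\section{Superperfectly $+$-Ramsey \MAD{} families}

\begin{definition}\label{def}
A \MAD{} family $\A$ is \emph{superperfectly $+$-Ramsey} if for every Borel map $\Phi:\omega^\omega\to[\omega]^\omega$ there is a superperfect set $P$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi(r)\in\I(\A)^+$ for all $r\in P$.
\item[(b)] There is $B\in\I(\A)$ such that $\Phi(r)\subseteq^*B$ for all $r\in P$.
\end{enumerate}
\end{definition}

The domain $\omega^\omega$ may be replaced by any superperfect set. A Borel map is continuous on a dense $G_\delta$ set, and hence on a superperfect set. So it is enough to verify the definition for continuous maps.

\begin{proposition}\label{implies}
Let $\A$ be superperfectly $+$-Ramsey, and let $T\subseteq\omega^{<\omega}$ be a tree with $suc_T(t)\in\I(\A)^+$ for all $t\in T$. Then $T$ has a Miller subtree all of whose branches have positive range. In particular, $\A$ is $+$-Ramsey.
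\end{proposition}

\begin{proof}
Choose distinct $A_t\in\A(suc_T(t))$ for $t\in T$. Let $T'\subseteq T$ be the tree in which the successors of $t$ are the elements of $suc_T(t)\cap A_t$ above all entries of $t$. Apply the definition to the map sending each branch of $T'$ to its range.

Suppose that (b) holds for $P$ and $B$. By the Baire category theorem there are $k\in\omega$ and a nonempty relatively open subset of $P$ on which all ranges are contained in $B\cup k$. This open set contains the branches of a Miller tree, and $B$ hits $A_t$ for every infinitely branching node $t$ of that tree. There are infinitely many such nodes, which is impossible for $B\in\I(\A)$. So (a) holds.
\end{proof}

The next notions are relative to a continuous map $\Phi:\omega^\omega\to[\omega]^\omega$. For $P$ superperfect and $E\subseteq\omega$, put
\[
H(P,E)=\{r\in P\mid \Phi(r)\text{ hits }E\}.
\]
This is a $G_\delta$ set.

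\begin{definition}
A \emph{pair} is $(P,D)$ with $P$ superperfect, $D\subseteq\omega$ and $H(P,D)=P$. We write $(P',D')\le(P,D)$ if $P'\subseteq P$ and $D'\subseteq D$. If $\B$ is an \AD{} family, the pair $(P,D)$ is \emph{$\B$-free} if $H(P,D\cap A)$ is small for every $A\in\B$.
\end{definition}

Any pair below a $\B$-free pair is $\B$-free. Maps without free pairs need no attention:

\begin{lemma}\label{nofree}
If $\Phi$ has no $\B$-free pair, then every \MAD{} family containing $\B$ satisfies Definition \ref{def} for $\Phi$.
\end{lemma}

\begin{proof}
We may assume that (b) fails for every superperfect set and every $B\in\I(\B)$. Let $P$ be superperfect, let $F\subseteq\B$ be finite and put $D=\omega\setminus\bigcup F$. The Borel set $P\setminus H(P,D)$ has no superperfect subset, so it is small. Hence there is a pair $(P',D)$ with $P'\subseteq P$. It is not free, so $H(P',D\cap A)$ contains a superperfect set for some $A\in\B$. Clearly $A\notin F$.

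Applying this to each term of a fan, and repeating, we get a fusion scheme $\langle P_t\rangle$ and sets $A_t\in\B$ (for $t\neq\emptyset$) such that $\Phi(r)$ hits $A_t$ for all $r\in P_t$, and $A_t\ne A_{t'}$ when $t\subsetneq t'$. For $r$ in the fusion, $\Phi(r)$ hits infinitely many members of $\B$. This gives (a).
\end{proof}

As a first application, Guzm\'an's theorem on Miller indestructible families holds for the stronger notion.

\begin{corollary}\label{miller}
Miller indestructible \MAD{} families are superperfectly $+$-Ramsey.
\end{corollary}

\begin{proof}
Suppose $(P,D)$ is an $\A$-free pair for some $\Phi$, and let $r\in P$ be Miller generic. It lies in no compact set coded in the ground model. By $\Pi^1_1$ absoluteness, $\Phi(r)\cap D$ is infinite and hits no member of $\A$. So an indestructible family has no free pairs, and Lemma \ref{nofree} applies.
\end{proof}

\section{The construction of a superperfectly $+$-Ramsey \MAD{} family}

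\begin{definition}
Let $\kappa$ be a cardinal of uncountable cofinality. A sequence $\langle S_\xi\mid\xi<\kappa\rangle$ of subsets of $\omega$ is \emph{suitable} if either $\kappa<\fd$ and it is $(\omega,\omega)$-splitting, or $\kappa=\fd$ and it is $\omega$-splitting.
\end{definition}

By Proposition \ref{split} there is a suitable sequence of length $\fs$, since $\fs=\fd$ implies $\fb\le\fs$. Throughout this section we fix a suitable sequence, of any length $\kappa$.

From now on a \emph{node} is an element of $2^{<\kappa}$. Each node has fewer than $\fd$ initial segments, and the union of an increasing $\omega$-sequence of nodes is a node. A set $X$ \emph{follows} $\eta$ if $X\subseteq^*S_\xi^{\eta(\xi)}$ for all $\xi\in\dom\eta$. Sets that follow incompatible nodes do not hit each other.

If $X$ is infinite and $\xi$ is least such that $S_\xi$ splits $X$, then $X$ follows exactly one node $\tau_X$ of length $\xi$. It extends every node that $X$ follows. The nodes of the form $\tau_X\cat1$ are called \emph{admissible}.

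\begin{lemma}\label{many}
For every infinite $X$ there are $\fc$ pairwise incompatible admissible nodes, each followed by an infinite subset of $X$.
\end{lemma}

\begin{proof}
Let $X_\emptyset=X$, and for $t\in2^{<\omega}$ let $X_{t\cat e}=X_t\cap S_\xi^e$, where $\xi=\dom\tau_{X_t}$. For $x\in2^\omega$ choose an infinite pseudointersection $Z_x\subseteq X$ of the sets $X_{x\rest k}$. Then $\tau_{Z_x}$ extends $\tau_{X_{x\rest k}}\cat x(k)$ for all $k$. So the nodes $\tau_{Z_x}\cat1$ are pairwise incompatible, and each is followed by an infinite subset of $Z_x$.
\end{proof}

We need a similar splitting for the pairs of a continuous map $\Phi$. A pair $(P,D)$ \emph{follows} $\eta$ if $\Phi(r)\cap D$ follows $\eta$ for every $r\in P$.

\begin{lemma}\label{two}
If $(P,D)$ follows $\eta$, then there are a node $\tau\supseteq\eta$ and, for $e=0,1$, pairs $(P_e,D_e)\le(P,D)$ following $\tau\cat e$.
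\end{lemma}

\begin{proof}
Write $H^e_\xi=H(P,D\cap S^e_\xi)$, so that $P=H^0_\xi\cup H^1_\xi$. We first find $\xi$ such that neither $H^0_\xi$ nor $H^1_\xi$ is small. If the sequence is $\omega$-splitting, choose $S_\xi$ splitting $\Phi(r)\cap D$ for all $r$ in a countable dense subset of $P$. Both sets are then dense $G_\delta$ subsets of $P$. Otherwise $\kappa<\fd$. If for every $\xi$ one of the two sets were small, Lemma \ref{sp} would give $r\in P$ outside all these small sets. No $S_\xi$ would split $\Phi(r)\cap D$, which is absurd.

Take the least such $\xi$. For $\zeta<\xi$ let $\tau(\zeta)$ be the unique $e$ for which $H^e_\zeta$ is not small. Since $H_\zeta^{1-\eta(\zeta)}$ is empty for $\zeta\in\dom\eta$, we have $\eta\subseteq\tau$. By Lemma \ref{sp} there is a superperfect $P_e\subseteq H^e_\xi$ that misses $H_\zeta^{1-\tau(\zeta)}$ for all $\zeta<\xi$. Put $D_e=D\cap S^e_\xi$.
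\end{proof}

\begin{lemma}\label{fan}
If $(P,D)$ follows $\eta$, then there are pairwise incompatible nodes $\eta_n\supsetneq\eta$ and pairs $(P_n,D_n)\le(P,D)$ following $\eta_n$, such that $\langle P_n\mid n\in\omega\rangle$ is a fan in $P$.
\end{lemma}

\begin{proof}
Fix a fan $\langle R_m\rangle$ in $P$. Before step $n$ we have an infinite set $M\subseteq\omega$ of unused indices. For each $m\in M$ we have a pair $q_m\le(R_m,D)$ following a node $\nu_m\supseteq\eta$ that is incompatible with $\eta_0,\dots,\eta_{n-1}$. At the start, $M=\omega$, $q_m=(R_m,D)$ and $\nu_m=\eta$.

By Lemma \ref{two}, each $\nu_m$ has two incompatible extensions followed by pairs below $q_m$. Let $\rho_0,\rho_1$ be those for $m_0=\min M$. A node compatible with both is an initial segment of $\rho_0$. So, for every other $m\in M$, one of the two extensions of $\nu_m$ is incompatible with $\rho_0$ or with $\rho_1$. Choose $e$ such that infinitely many $m>m_0$ have an extension incompatible with $\rho_e$. Let $\eta_n=\rho_e$, and let $(P_n,D_n)$ be its pair. Continue with those $m$, replacing $\nu_m$ and $q_m$ by the extension and its pair.
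\end{proof}

Now fix a tall ideal $\I$ and an \AD{} family $\A_0\subseteq\I$ with $|\A_0|<\fd$. Also fix a family $\D\subseteq\I$ of infinite sets that is \emph{dense}, meaning that every infinite set contains a member of $\D$. For Theorem \ref{main} it is enough to take $\D=\I\cap[\omega]^\omega$.

\begin{definition}
A \emph{reservation} for a continuous map $\Phi$ consists of:
\begin{enumerate}
\item a superperfect set $Q$ and pairwise incompatible nodes $\theta_r$, for $r\in Q$;
\item infinite sets $Y_r\subseteq\Phi(r)$ following $\theta_r$, called its \emph{reserved sets};
\item a countable set $N$ of nodes such that every proper initial segment of any $\theta_r$ is an initial segment of a node in $N$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{stage} consists of a family $\C\subseteq\D\setminus\A_0$, a one-to-one map $\sigma$ from $\C$ into the admissible nodes, and a set $\R$ of reservations, such that:
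\begin{enumerate}
\item $|\C|,|\R|<\fc$, and $\B=\A_0\cup\C$ is an \AD{} family;
\item each $A\in\C$ follows $\sigma(A)$;
\item all reserved sets of the reservations in $\R$ belong to $\I(\B)^+$.
\end{enumerate}
We call $\B$ the \emph{family of the stage}.
\end{definition}

The next two lemmas are the two ways of enlarging a stage.

\begin{lemma}\label{reserve}
Let $\B$ be the family of a stage. If $\Phi$ has a $\B$-free pair, then $\Phi$ has a reservation all of whose reserved sets are in $\B^\perp$.
\end{lemma}

\begin{proof}
Working below a free pair, we choose pairs $(P_t,D_t)$ and nodes $\eta_t$, for $t\in\omega^{<\omega}$, with $\eta_\emptyset=\emptyset$ and the following properties:
\begin{enumerate}
\item $\langle P_t\rangle$ is a fusion scheme and $D_{t\cat n}\subseteq D_t$.
\item $(P_t,D_t)$ follows $\eta_t$, and the nodes $\eta_{t\cat n}$ are pairwise incompatible proper extensions of $\eta_t$.
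\item $H(P_t,D_t\cap A)=\emptyset$ if $A\in\A_0$, or if $A\in\C$ and $\sigma(A)\subseteq\eta_t$.
\end{enumerate}
Lemma \ref{fan} gives 1 and 2. Condition 3 concerns fewer than $\fd$ sets $A$, because $\sigma$ is one-to-one, and each $H(P_t,D_t\cap A)$ is small by freeness. So we can secure it by shrinking $P_t$, using Lemma \ref{sp}, before choosing its fan.

For $r=r_x$ in the fusion, let $\theta_r=\bigcup_k\eta_{x\rest k}$. Let $Y_r\subseteq\Phi(r)$ be an infinite pseudointersection of the sets $\Phi(r)\cap D_{x\rest k}$. The nodes $\theta_r$ are pairwise incompatible, and $Y_r$ follows $\theta_r$. Put $N=\{\eta_t\mid t\in\omega^{<\omega}\}$.

By 3, $Y_r$ hits no member of $\A_0$ and no $A\in\C$ with $\sigma(A)\subsetneq\theta_r$. Nor does it hit $A$ if $\sigma(A)$ and $\theta_r$ are incompatible. So $Y_r\in\B^\perp$ unless some $\sigma(A)$ extends $\theta_r$. Each $A$ excludes at most one $r$ in this way. As $|\C|<\fc$, Lemma \ref{sp}(3) gives a superperfect subset $Q$ of the fusion with no excluded point.
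\end{proof}

\begin{lemma}\label{add}
Let $\B$ be the family of a stage and let $X\in\B^\perp$. Then some $A\subseteq X$ can be added to $\C$, with a value $\sigma(A)$, so that the result is a stage. Moreover, $A$ hits at most one reserved set of each reservation in $\R$.
\end{lemma}

\begin{proof}
The range of $\sigma$ and the sets $N$ of the reservations contain fewer than $\fc$ nodes altogether. Each of these extends at most one of the nodes that Lemma \ref{many} gives for $X$. So there are an admissible node $\rho$, extended by none of them, and an infinite $Z\subseteq X$ following $\rho$.

Consider one reservation. The node $\rho$ is not a proper initial segment of any $\theta_r$, so it is compatible with $\theta_r$ only if $\theta_r\subseteq\rho$. This happens for at most one $r$. Hence $Z$ hits at most one reserved set of each reservation, and fewer than $\fc$ reserved sets in all.

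Take $\fc$ pairwise almost disjoint subsets of $Z$ that belong to $\D$. Say that a reserved set $Y$ \emph{rules out} such a set $A$ if $Y\in\I(\B\cup\{A\})$. Since $Y\notin\I(\B)$, it rules out nothing unless it hits $Z$. It also rules out at most one set. Indeed, if $Y\subseteq^*B\cup A$ and $Y\subseteq^*B'\cup A'$, with $B,B'\in\I(\B)$ and $A\cap A'$ finite, then $Y\subseteq^*B\cup B'$. Choose $A$ that is not ruled out, and put $\sigma(A)=\rho$.
\end{proof}

Everything is now in place for the main theorem.

\begin{theorem}\label{main}
Let $\I$ be a tall ideal and let $\A_0\subseteq\I$ be an \AD{} family of size less than $\fd$. There is a superperfectly $+$-Ramsey \MAD{} family $\A$ with $\A_0\subseteq\A\subseteq\I$. If $\A_0$ is not already maximal, we can take $|\A|=\fc$.
\end{theorem}

\begin{proof}
List the continuous maps as $\langle\Phi_\alpha\mid\alpha<\fc\rangle$ and the infinite subsets of $\omega$ as $\langle X_\alpha\mid\alpha<\fc\rangle$. If $\A_0$ is not maximal, let $\Phi_0$ be constant with its value in $\A_0^\perp$. We build an increasing sequence of stages, beginning with $\C=\R=\emptyset$. At step $\alpha$, with current family $\B$, we do two things:
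\begin{enumerate}
\item If $\Phi_\alpha$ has a $\B$-free pair, we add to $\R$ the reservation from Lemma \ref{reserve}.
\item Then, if $\B$ does not cover $X_\alpha$, we add a subset of $X_\alpha$ to $\C$ by Lemma \ref{add}.
\end{enumerate}
At limits we take unions. Each step adds at most one set and one reservation, and membership in $\I(\B)$ depends on finitely many members of $\B$. So the unions below $\fc$ are stages. For the same reason, all reserved sets are positive for the final \AD{} family $\A\subseteq\I$.

The construction ensures the following:
\begin{quote}
$(\star)$ Every infinite set contains a member of $\A$ or is covered by the family of some stage.
\end{quote}
Hence $\A$ is maximal, and it is infinite because $\I$ is proper. If a reservation was made for $\Phi_\alpha$, its set $Q$ satisfies (a) of Definition \ref{def}, since $Y_r\subseteq\Phi_\alpha(r)$. If none was made, Lemma \ref{nofree} applies. So $\A$ is superperfectly $+$-Ramsey.

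Finally, suppose that $\A_0$ is not maximal. Then $(\omega^\omega,\omega)$ is a free pair for $\Phi_0$, so step $0$ reserves $\fc$ sets in $\A_0^\perp$. Each of them hits a member of $\A\setminus\A_0$. By Lemma \ref{add}, each such member hits at most one of them. Thus $|\A|=\fc$.
\end{proof}

\section{Completely separable \MAD{} families}

In this section $\A_0=\emptyset$. By $(\star)$, the family just built is completely separable provided that
\begin{quote}
$(\star\star)$ no family $\B$ of a stage covers a set in $\I(\B)^+$.
\end{quote}
We will obtain $(\star\star)$ first by choosing $\D$, and then by choosing the suitable sequence.

The first argument uses the base tree theorem of Balcar, Pelant and Simon \cite{BPS}. A \MAD{} family \emph{refines} another if each of its members is almost contained in a member of the other. Any fewer than $\fh$ \MAD{} families have a common refinement. The theorem gives \MAD{} families $\mathcal M_i$, for $i<\fh$, such that every infinite set almost contains a member of some $\mathcal M_i$.

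\begin{theorem}\label{transfer}
The following are equivalent:
\begin{enumerate}
\item Every tall ideal contains a completely separable \MAD{} family.
\item Every tall ideal contains a completely separable, superperfectly $+$-Ramsey \MAD{} family.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. We choose completely separable \MAD{} families $\Lv_i$, for $i<\fh$, such that $\Lv_i$ refines $\mathcal M_i$ and all earlier $\Lv_j$. To get $\Lv_i$, take a common refinement $\mathcal N$ of these families and a completely separable \MAD{} family inside $\I(\mathcal N)$. Then cut each member of the latter, modulo a finite set, into finitely many pieces contained in members of $\mathcal N$. By Proposition \ref{pos}(2), every $\I(\Lv_i)$-positive set contains $\fc$ members of $\Lv_i$.

Given a tall ideal $\I$, let $\D$ consist of the sets in $\I$ that differ finitely from a member of some $\Lv_i$. Call the least such $i$ the \emph{level} of the set. The family $\D$ is dense. To prove $(\star\star)$, let $\B\subseteq\D$ be an \AD{} family of size less than $\fc$, and suppose that it covers $X\in\I(\B)^+$.

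Let $i$ be least such that $\B(X)$ has infinitely many members of level at most $i$. Let $W$ be the set of members of $\B(X)$ of level less than $i$. It is the union of a chain of finite sets, so it is countable. Each member of $\Lv_i$ is either almost contained in a member of $W$ or belongs to $W^\perp$. We claim that $\U=\Lv_i(X)\cap W^\perp$ is infinite.

If $W$ is finite, then $\B(X)$ has infinitely many members of level $i$, and the claim follows. Suppose that $W$ is infinite and $\U$ is finite. The set $X\setminus\bigcup\U$ hits every member of the countable family $W$, so it has a subset $Z\in W^\perp$. A member of $\Lv_i$ hit by $Z$ must belong to $\U$. This is impossible, and the claim is proved.

Take distinct $C_n\in\U$. Write $W$ as an increasing union of finite sets $W_n$, and put
\[
X'=\bigcup_n\Big((X\cap C_n)\setminus\bigcup W_n\Big).
\]
Then $X'$ hits every $C_n$, so it contains $\fc$ members of $\Lv_i$. It hits no member of $\B$ of level less than $i$. Every other member of $\B$ hits only one member of $\Lv_i$. So some member of $\Lv_i$ inside $X'$ belongs to $\B^\perp$, contradicting that $\B$ covers $X$.
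\end{proof}

For the second argument we recall the core of Shelah's construction.

\begin{lemma}[Shelah \cite{Sh}; see also \cite{MRS}]\label{shelah}
Suppose that the family $\B$ of a stage covers $X\in\I(\B)^+$. Then there are a positive set $Y\subseteq X$ and a node $\eta$ such that:
\begin{enumerate}
\item $Y\cap S_\xi^{1-\eta(\xi)}\in\I(\B)$ for all $\xi\in\dom\eta$, so the sets $F_\xi=\B(Y\cap S_\xi^{1-\eta(\xi)})$ are finite.
\item $\B(Y)\subseteq\{A\in\B\mid\sigma(A)\subseteq\eta\}\cup\bigcup_{\xi\in\dom\eta}F_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive $Z\subseteq X$ hits infinitely many members of $\B$. Applying $(\omega,\omega)$-splitting to their traces on $Z$, we see that $Z\cap S^0_\xi$ and $Z\cap S^1_\xi$ are both positive for some $\xi$. Let $\xi(Z)$ be the least such $\xi$. Let $\tau^Z$ be the node of length $\xi(Z)$ that records the positive side of $Z$ at each earlier index.

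Put $Z_\emptyset=X$ and $Z_{t\cat e}=Z_t\cap S^e_{\xi(Z_t)}$. Then $\tau^{Z_{t\cat e}}$ extends $\tau^{Z_t}\cat e$. So the nodes $\bigcup_k\tau^{Z_{x\rest k}}$, for $x\in2^\omega$, are pairwise incompatible. Since $|\B|<\fc$, one of them is extended by no $\sigma(A)$. Call it $\eta$, and let $Y\subseteq X$ be a positive pseudointersection of the corresponding sets $Z_{x\rest k}$. This gives 1. If $A\in\B(Y)$ and $\sigma(A)\not\subseteq\eta$, then $\sigma(A)$ and $\eta$ differ at some $\xi$, and $A\in F_\xi$.
\end{proof}

By an \emph{unbounded chain} we mean a $\le^*$-increasing sequence of increasing functions that is unbounded in $(\omega^\omega,\le^*)$. There is always one of length $\fb$. For any unbounded chain $\langle h_j\rangle$, any $h\in\omega^\omega$ and any infinite $X$:
\begin{quote}
$(\dagger)$ $\{n\in X\mid h(n)<h_j(n)\}$ is infinite for all sufficiently large $j$.
\end{quote}
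Otherwise the function $n\mapsto h(\min(X\setminus n))$ would bound the chain.

The first case of the next theorem is the argument of \cite{Sh,MRS,G1}. The second uses the sets obtained by comparing two unbounded families, a familiar device (see \cite{BM}). We exploit their monotonicity in both indices.

\begin{theorem}\label{chain}
Assume that $\fs\le\fa$, or that there is an unbounded chain of regular length $\kappa>\fb$. Then every tall ideal contains a completely separable, superperfectly $+$-Ramsey \MAD{} family.
\end{theorem}

\begin{proof}
If $(\star\star)$ fails, the set $Y$ of Lemma \ref{shelah} is positive and covered by $\B$, so $|\B(Y)|\ge\fa$. We choose the suitable sequence so that this is impossible. If $\fs\le\fa$, take one of length $\fs$. Then the lemma gives $|\B(Y)|\le|\dom\eta|+\aleph_0<\fs\le\fa$.

Now let $\langle g_\alpha\mid\alpha<\kappa\rangle$ and $\langle f_i\mid i<\fb\rangle$ be unbounded chains, with $\kappa>\fb$ regular. We have $\kappa\le\fd$, since otherwise one member of a dominating family would bound cofinally many $g_\alpha$. Put
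\[
T_{\alpha,i}=\{n\mid f_i(n)<g_\alpha(n)\}.
\]
Then $T_{\beta,j}\subseteq^*T_{\alpha,i}$ whenever $\beta\le\alpha$ and $j\ge i$. Order $\kappa\times\fb$ lexicographically, identify it with its order type $\kappa$, and let $S_{(\alpha,i)}=T_{\alpha,i}$.

This sequence is $\omega$-splitting, and so suitable. Indeed, let infinite sets $X_n$ be given. By $(\dagger)$ and the regularity of $\kappa>\fb$, there is $\alpha$ such that $X_n$ hits $T_{\alpha,i}$ for all $n$ and all $i<\fb$. By $(\dagger)$ for the other chain, there is then $i$ such that every $X_n\setminus T_{\alpha,i}$ is infinite.

Call $(\alpha,i)$ a \emph{turn} of a node $\nu$ if $\nu(\alpha,i)=1$ and $\nu(\beta,i)=0$ for all $\beta<\alpha$. For each $i$, a node has at most one turn with second coordinate $i$. The last position $(\alpha,i)$ of an admissible node $\tau_Z\cat1$ is a turn. The reason is that $Z\setminus T_{\alpha,i}$ is infinite, so $Z\not\subseteq^*T_{\beta,i}$ for $\beta<\alpha$.

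Let $Y$ and $\eta$ be as in Lemma \ref{shelah}. Take $\delta<\kappa$ above the first coordinates of all elements of $\dom\eta$. Take also distinct $A_n\in\B(Y)$. By $(\dagger)$ there is $j<\fb$ such that every $(Y\cap A_n)\setminus T_{\delta,j}$ is infinite. So $Y\setminus T_{\delta,j}$ is positive. If $(\alpha,i)\in\dom\eta$ and $i\ge j$, this set is almost contained in $Y\setminus T_{\alpha,i}$, and therefore $\eta(\alpha,i)=0$. Hence $\eta$ has at most $|j|$ turns. We can now count $\B(Y)$.
\begin{enumerate}
\item If $\sigma(A)\subseteq\eta$, the last position of $\sigma(A)$ is a turn of $\eta$, and it determines $A$. There are at most $|j|$ such sets $A$.
\item If $\eta(\alpha,i)=1$, then $\eta$ has a turn $(\beta,i)$ with $\beta\le\alpha$, and $F_{(\alpha,i)}\subseteq F_{(\beta,i)}$. These positions contribute at most $|j|$ finite sets.
\item For fixed $i$, the finite sets $F_{(\alpha,i)}$ with $\eta(\alpha,i)=0$ increase with $\alpha$, so their union is countable. If $i>j$, then $F_{(\alpha,i)}\subseteq F_{(\alpha,j)}$. These positions contribute at most $|j+1|$ countable sets.
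\end{enumerate}
Altogether $|\B(Y)|\le|j|+\aleph_0<\fb\le\fa$.
\end{proof}

For example, the second hypothesis holds if a nonprincipal ultrafilter is generated by a $\subseteq^*$-decreasing sequence $\langle U_\alpha\rangle$ of regular length greater than $\fb$. Take $g_\alpha(n)=n+\min(U_\alpha\setminus n)$. A bound for these functions would give an interval partition such that every $U_\alpha$ meets almost all of its intervals. But the ultrafilter contains the union of the even intervals or the union of the odd ones.

\section{\MAD{} examples}

\subsection*{The bound $\fd$ cannot be improved}

\begin{lemma}\label{compact}
There are pairwise disjoint nonempty compact sets $K_\alpha\subseteq\omega^\omega$, for $\alpha<\fd$, such that every superperfect set meets infinitely many of them.
\end{lemma}

\begin{proof}
Let $\E$ be the set of maps $e:\omega^{<\omega}\to\omega^{<\omega}$ such that each $e(t\cat n)$ properly extends $e(t)$, and $e(t\cat n)(|e(t)|)$ is strictly increasing in $n$. It is closed in a countable product of countable discrete spaces, so it is a union of nonempty compact sets $\E_\alpha$, for $\alpha<\fd$. For $x\in\omega^\omega$ put $e(x)=\bigcup_ke(x\rest k)$. This is continuous in $e$, and
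\[
x(k)\le e(x)\big(|e(x\rest k)|\big).
\]
Every superperfect set contains $\{e(x)\mid x\in\omega^\omega\}$ for some $e\in\E$.

If $K$ is compact, the set $L$ of all $x$ such that $e(x)\in K$ for some $e\in\E_\alpha$ is pointwise bounded. Indeed, suppose that $x\rest k$ takes finitely many values for $x\in L$. Then $|e(x\rest k)|$ is bounded for $x\in L$ and $e\in\E_\alpha$, and the displayed inequality bounds $x(k)$.

So, by Lemma \ref{sp}(2), we can recursively choose $x_\alpha$ such that the compact set $K_\alpha=\{e(x_\alpha)\mid e\in\E_\alpha\}$ misses $K_\beta$ for all $\beta<\alpha$. Every superperfect set meets some $K_\alpha$. It meets infinitely many, because it has a superperfect subset missing any given finitely many of them.
\end{proof}

For $r\in\omega^\omega$ write $\widehat r=\{r\rest n\mid n\in\omega\}$.

\begin{theorem}\label{sharp}
Some \AD{} family of size $\fd$ is contained in no superperfectly $+$-Ramsey \MAD{} family. Consequently, $\fd=\fc$ if and only if every infinite \AD{} family of size less than $\fc$ extends to a superperfectly $+$-Ramsey \MAD{} family.
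\end{theorem}

\begin{proof}
We work on the countable set $\omega^{<\omega}$. The finitely branching trees $A_\alpha=\bigcup\{\widehat r\mid r\in K_\alpha\}$ are pairwise almost disjoint by K\"onig's lemma. Let $\A$ be a \MAD{} family containing them, and let $\Phi(r)=\widehat r$. For every superperfect $P$, there are infinitely many $\alpha$ such that $\Phi(r)\subseteq A_\alpha$ for some $r\in P$. So (a) fails for $P$. So does (b), as the set $B$ would hit infinitely many $A_\alpha$.

For the last assertion, combine this with Theorem \ref{main}, applied to the ideal generated by any \MAD{} extension of the given family.
\end{proof}

\subsection*{$+$-Ramsey does not imply superperfectly $+$-Ramsey}

\begin{proposition}[\textsf{CH}]
There is a $+$-Ramsey \MAD{} family that is not superperfectly $+$-Ramsey.
\end{proposition}

\begin{proof}
We build an increasing $\omega_1$-sequence of countable \AD{} families on $\omega^{<\omega}$ whose members are chains or antichains. Such a member hits at most one set $\widehat r$. There are two kinds of task.

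Given a superperfect $P$, choose $r\in P$ such that $\widehat r$ hits no current member, and add $\widehat r$. Given a tree whose successor sets are positive for the current family $\B$, diagonalize to find a branch whose range is in $\B^\perp$. This range contains an infinite chain or antichain. Split it into infinitely many infinite pieces and add them.

The second task makes the final family $+$-Ramsey. Applied to trees with a constant successor set, it also gives maximality. By the first task, every superperfect set contains infinitely many $r$ for which $\widehat r$ is a member. So both (a) and (b) fail for $\Phi(r)=\widehat r$.
\end{proof}

\subsection*{Superperfectly $+$-Ramsey does not imply indestructibility or weak tightness}

A \MAD{} family is \emph{weakly tight} if, for every sequence of positive sets, some set in its ideal hits infinitely many of them. Examples of the following kind, for $+$-Ramsey families, are obtained in \cite{G1} from \textsf{CH}.

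\begin{corollary}\label{examples}
There is a superperfectly $+$-Ramsey \MAD{} family that is destroyed by every forcing adding a real, is not weakly tight, and is contained in an $F_\sigma$ ideal.
\end{corollary}

\begin{proof}
Let \textsf{conv} be the ideal on $\mathbb Q\cap[0,1]$ generated by the convergent sequences. Apply Theorem \ref{main} to the intersection of \textsf{conv} with a copy of the summable ideal. Both ideals are tall, so their intersection is tall, and the summable ideal is $F_\sigma$. A sequence of rationals converging to a new real hits no ground model element of \textsf{conv}. Finally, take infinitely many pairwise disjoint nondegenerate closed intervals. All are positive, and a member of \textsf{conv} hits only finitely many of them.
\end{proof}

\section{Open problems on \MAD{} families}

The statement that we were unable to prove outright is the following.

\begin{problem}
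Does every tall ideal contain a completely separable, superperfectly $+$-Ramsey \MAD{} family?
\end{problem}

By Theorem \ref{transfer}, this is the question of Erd\H{o}s and Shelah in its form for all tall ideals. By Theorem \ref{chain}, a negative answer requires that $\fa<\fs$ and that every unbounded chain have cofinality $\fb$.

Corollary \ref{examples} shows that no indestructibility can be added to Theorem \ref{main} for all tall ideals. Without a prescribed ideal, the question is as follows.

\begin{problem}
Is there a Miller indestructible \MAD{} family in \ZFC?
\end{problem}

As far as we know this is open even for Sacks forcing, where it is a question of Hru\v{s}\'ak (see \cite{BGHR}). Lastly, Theorem \ref{sharp} concerns only the superperfect property.

\begin{problem}
What is the least size of an infinite \AD{} family with no $+$-Ramsey \MAD{} extension? By Theorem \ref{main} it is at least $\fd$.
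\end{problem}

\end{document}
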